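\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\eps}{\varepsilon}

\title{The Untangling Exponent of Planar Graphs\\ Exists and Is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  To untangle a straight-line drawing of a planar graph is to make it plane
  by relocating vertices. Let $f(n)$ be the number of vertices that can be
  kept in place in the worst case, over all drawings of all $n$-vertex planar
  graphs. The published bounds are $\Omega(n^{1/4})$ and $O(n^{0.4948})$.

  We prove that $f(n)=n^{\phi+o(1)}$ for a constant $\phi$, and that a finite
  search determines $\phi$ to any prescribed accuracy. We give a
  polynomial-time algorithm that selects, in any drawing, $n^{\phi-o(1)}$
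  vertices that can be kept in place. It is therefore worst-case optimal for
  general planar graphs up to a factor $n^{o(1)}$. Graphs of bounded degree
  and bounded treewidth come arbitrarily close to the worst-case exponent. We
  do not determine the numerical value of $\phi$, which lies between $2/5$
  and $0.4948$.
\end{abstract}

\begin{center}
  \textbf{Keywords:} Graph drawing, untangling, collinear sets, Schnyder
  woods, graph minors, computability.
\end{center}

\section{Introduction}

Throughout this paper, a \emph{drawing} of a graph places the vertices at
distinct points and represents the edges by line segments. It is \emph{plane}
if edges meet only in common endpoints. Every planar graph $G$ has a plane
drawing, so every drawing $\delta$ of $G$ can be \emph{untangled} by giving
new positions to some vertices. The other vertices are \emph{fixed}. Following
Goaoc et al.~\cite{goaoc}, we write $\fix(G,\delta)$ for the largest possible
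number of fixed vertices, and $\fix(G)$ for its minimum over all $\delta$. We
study
\[
  f(n)=\min\{\fix(G)\mid G\text{ is a planar graph with $n$ vertices}\}.
\]
Goaoc et al.\ gave an asymptotically optimal algorithm for outerplanar graphs
and singled out the growth of $f$ as the main open problem. No algorithm for
general planar graphs has been shown to be close to optimal. To our knowledge
it was not even known whether $\log f(n)/\log n$ converges.

Our results are as follows. Logarithms are binary.

\begin{itemize}
\item There is a constant $\phi$ with $f(n)=n^{\phi+o(1)}$. The error term is
  explicit, and $\phi$ is a computable real number
  (Theorem~\ref{thm:main}).

\item A polynomial-time algorithm finds, in any drawing of any $n$-vertex
  planar graph, $n^{\phi-o(1)}$ vertices that can be fixed simultaneously
  (Theorem~\ref{thm:algorithm}).

\item For every $\eps>0$, repeated substitution of one finite graph into
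  itself yields planar graphs of bounded degree and bounded treewidth with
  $\fix(G)=O(n^{\phi+\eps})$ (Theorem~\ref{thm:upper}).
\end{itemize}

We define $\phi$ as an infimum over small hard examples, called patterns. It
is easy to see that a pattern can be iterated to give large hard examples. The
main work is the converse (Theorem~\ref{thm:lower}): if no small pattern is
hard, then no drawing of any planar graph is hard. This closes the gap for $f$
up to a factor $n^{o(1)}$. It does not give a formula for $\phi$, and the
search that approximates $\phi$ is far too large to carry out.

\section{Previous and Related Work}

Pach and Tardos~\cite{pt} studied the untangling of cycles and asked whether
$f$ grows polynomially. Bose et al.~\cite{bose} showed that it does. Cano,
T\'oth, and Urrutia~\cite{ctu} improved the $O(\sqrt n)$ upper bound
of~\cite{goaoc} to
\begin{equation}\label{eq:ctu}
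  f(n)=O(n^{0.4948}).
\end{equation}
Table~\ref{tab} lists these and related bounds. Kang et al.~\cite{kang} showed
that drawings with all vertices on a line are the worst case for every graph.

\begin{table}[ht]
  \centering
  \begin{tabular}{l|l|l}
    Graph class & Lower bound & Upper bound\\\hline
    Cycles & $\Omega(n^{2/3})$ \cite{cibulka}
           & $O((n\log n)^{2/3})$ \cite{pt}\\
    Outerplanar graphs & $\Omega(\sqrt n)$ \cite{goaoc,rv}
           & $O(\sqrt n)$ \cite{goaoc}\\
    Planar graphs & $\Omega(n^{1/4})$ \cite{bose}
           & $O(n^{0.4948})$ \cite{ctu}\\
    Planar graphs (this paper) & $n^{\phi-o(1)}$ & $n^{\phi+o(1)}$
  \end{tabular}
  \caption{Worst-case bounds on $\fix(G)$ for $n$-vertex graphs.}
  \label{tab}
\end{table}

The usual lower-bound argument finds many vertices that can be drawn on a
line, and then applies the following theorem to their given positions.

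\begin{theorem}[Erd\H{o}s and Szekeres \cite{es}]\label{thm:es}
  Every sequence of $n$ distinct elements of a linear order has a monotone
  subsequence of length at least $\sqrt n$.
\end{theorem}

The geometry in this argument is handled by the work of Da Lozzo et
al.~\cite{dalozzo} and Dujmovi\'c et al.~\cite{free}. We use it in the ordered
form given in \cite[Theorem~1]{survey}.

\begin{theorem}[\cite{dalozzo,free}]\label{thm:free}
  Let $\Gamma$ be a Jordan curve that meets each edge of a plane graph $G$,
  endpoints included, in at most one point. Let $s_1,\dots,s_\ell$ be vertices
  that lie on $\Gamma$ in this order. For any points $p_1,\dots,p_\ell$ with
  increasing $x$-coordinates, $G$ has a plane drawing with each $s_i$ at
  $p_i$.
\end{theorem}

Ravsky and Verbitsky~\cite{rv} related collinear sets to cycles in the dual
graph. Dujmovi\'c and Morin~\cite{dm} used this relation to obtain
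$\fix(G)=\Omega(n^{0.4})$ for planar graphs of bounded degree. Like them, we
use the following result.

\begin{theorem}[Liu, Yu, and Zhang {\cite[Theorem~1.1(a)]{lyz}}]\label{thm:lyz}
  A 3-connected cubic graph with non-negative integer vertex weights of total
  $w$ has a cycle of weight at least $w^{0.8}$.
\end{theorem}

Several of our tools have precedents. Iterated substitution is the method of
Gr\"unbaum and Walther~\cite{gw} for constructing graphs without long cycles.
Cano et al.~\cite{ctu} combined such graphs with clusters placed in faces and
with permutations whose monotone subsequences are spread out. We use both
devices, but also in the proof of the lower bound. Schnyder
woods~\cite{schnyder} were applied to untangling in~\cite{goaoc}, and to
rooted $K_{2,t}$ minors by Fiorini et al.~\cite{fiorini}. Cutting along
fundamental cycles is due to Lipton and Tarjan~\cite{lt}.

\section{Aligned Sequences and Patterns}

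In this section we translate untangling into a combinatorial problem and
define $\phi$.

\subsection{Definitions and notation}

A \emph{triangulation} is a simple plane graph with at least four vertices in
which every face is a triangle. A vertex is \emph{inner} if it is not on the
outer face. A vertex set is \emph{connected} if it is non-empty and induces a
connected graph. We use these standard facts: a triangulation is 3-connected,
its embedding in the sphere is unique up to reflection, and every minimal
separator induces a cycle. Except in $K_4$, contracting an edge that lies in
no separating triangle gives another triangulation.

Let $S$ be a set of vertices of a triangulation $T$. Two disjoint connected
sets $R,B\subseteq V(T)\setminus S$ are \emph{poles} for $S$ if every vertex
of $S$ has a neighbor in each of them. We call their vertices \emph{red} and
\emph{blue}. A \emph{model} consists of spanning trees of $R$ and $B$ and of
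one edge from each $s\in S$ to each pole. Contracting the trees gives a plane
$K_{2,|S|}$, whose clockwise order at $R$ is a cyclic order on $S$. This order
does not depend on the model. Indeed, an exchange of one edge for another
takes place on a cycle in $R\cup\{s\}$, say, and $B$ and the rest of $S$ lie
on one side of that cycle. In particular, enlarging the poles does not change
the order.

A set is \emph{aligned} if it has poles. A sequence of distinct vertices is
\emph{aligned} if it lists such a set in the cyclic order given by some poles,
starting anywhere. A vertex of a minor is \emph{intact} if its branch set is a
single vertex, with which we then identify it. We note three properties.

\begin{enumerate}[({A}1)]
\item A single vertex is aligned. Subsequences of an aligned sequence are
  aligned, and so is its reversal (swap the poles).

\item If a triangulation $T'$ is a minor of $T$, then a sequence of intact
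  vertices that is aligned in $T'$ is aligned in $T$.

\item Let $S$ be independent. Then $T-S$ has one face for each $s\in S$, and
  both $T-S$ and its dual are 2-connected. Poles for $S$ can be enlarged to a
  partition of $T-S$ into two connected sets. The edges between these sets
  form a dual cycle that visits the faces of $S$ in the cyclic order given by
  the poles. Conversely, the two sides of any dual cycle are poles for the
  vertices of $S$ whose faces it visits. They give the order of these visits
  or its reverse, depending on which side is called red.
\end{enumerate}

\begin{lemma}\label{lem:geometry}
  Let $T$ be a triangulation.
  \begin{enumerate}[(a)]
  \item If an independent aligned sequence of length $\ell$ has increasing
    $x$-coordinates in a drawing $\delta$ of $T$, then
    $\fix(T,\delta)\ge\ell$.
  \item In a plane drawing of $T$, the vertices on a line, except those on the
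    outer face of the drawing, form an aligned sequence in their order along
    the line.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), draw the dual cycle of (A3) through the vertices of the sequence
  and apply Theorem~\ref{thm:free}. For (b), let the line be horizontal. Every
  vertex not on the outer face has a strictly higher and a strictly lower
  neighbor, and the outer vertices are pairwise adjacent. Hence the vertices
  above the line and those below it are poles, and the line separates them.
\end{proof}

An \emph{instance} is a triangulation with a linearly ordered independent set
$U$ of \emph{marked} vertices. Its \emph{value} is the maximum length of an
increasing aligned sequence of marked vertices.

\subsection{Substitution}

A \emph{frame} is a triangulation $P$ with a set $X$ of marked inner vertices
of degree~3. Such a set is independent. To \emph{substitute} a triangulation
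$T_x$ for $x\in X$, delete $x$ and identify the outer triangle of $T_x$ with
the triangle formed by the neighbors of $x$.

\begin{lemma}\label{lem:project}
  Let $T$ arise from a frame $P$ by substituting $T_x$ for each marked vertex
  $x$. Let $S$ be an aligned sequence in $T$ that consists of inner vertices
  of the $T_x$, and let $S_x$ be its subsequence in $T_x$. Then each non-empty
  $S_x$ is aligned in $T_x$ and is cyclically consecutive in $S$. The vertices
  $x$ with $S_x\ne\emptyset$, in the resulting cyclic order, are aligned
  in~$P$.
\end{lemma}

\begin{proof}
  Let $R,B$ be poles for $S$. A path that leaves $T_x$ and returns can be
  shortcut along the outer triangle of $T_x$. So the restrictions of $R$ and
  $B$ to $T_x$ are connected, and they are poles for $S_x$. A model for these
  poles lies in the disk occupied by $T_x$. All other vertices of $S$ are
  outside this disk, hence in a single face of the model. Thus $S_x$ is
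  cyclically consecutive.

  For the last claim we may assume that at least two of the $S_x$ are
  non-empty. Then both poles meet the outer triangle of each such $T_x$. By
  shortcutting, their restrictions to $P-X$ are connected, so they are poles
  for these vertices $x$. Replacing a red--blue path through a vertex of $S_x$
  by one through $x$ is a change within the disk of $T_x$, and it preserves
  the order.
\end{proof}

The converse requires room to turn around, since a sequence inside $T_x$ may
have to be traversed in either direction. Call $T_x$ \emph{buffered} if it has
four nested, pairwise vertex-disjoint triangles $\Delta_0,\dots,\Delta_3$,
where $\Delta_0$ is its outer triangle. Its \emph{core} is the triangulation
bounded by $\Delta_3$.

\begin{lemma}\label{lem:merge}
  Let $T$ arise from a frame $P$ by substituting a buffered triangulation for
  each marked vertex. Let $x_1,\dots,x_\ell$ be an aligned sequence of marked
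  vertices of $P$. For each $i$, let $S_i$ be an independent sequence of inner
  vertices of the core at $x_i$ that is aligned in this core. Then there are
  subsequences $S_i'$ of $S_i$ with $|S_i'|\ge|S_i|/4$ whose concatenation is
  aligned in $T$.
\end{lemma}

\begin{proof}
  Take poles for $x_1,\dots,x_\ell$. Marked vertices can be removed from them,
  because their neighborhoods are cliques. After enlarging, the poles
  partition $P-X$, and the triangle $\Delta_0$ at each $x_i$ has both colors.

  Fix $i$ and apply (A3) to $S_i$ in the core. If the resulting dual cycle
  misses the outer face of the core, then 2-connectivity gives two paths from
  that face to the cycle, disjoint except at their start. Combine them with
  one of the two arcs between their ends. In either case we obtain a dual
  cycle through the outer face and through the faces of at least half of
  $S_i$. Starting from the outer face, it visits these vertices in a rotation
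  of their order in $S_i$. The rotation consists of at most two subsequences
  of $S_i$; let $S_i'$ be the longer one. Color the two sides of the cycle so
  that they give the order of $S_i'$. Then $\Delta_3$ has both colors, and the
  outside of the core lies between the last and the first vertex of $S_i'$.

  It remains to connect the colors across the buffer. By Menger's theorem,
  each two consecutive triangles are joined by three disjoint paths, and these
  lie between the two triangles. Number the corners of all four triangles
  along these paths. The six non-constant colorings of three positions form a
  6-cycle under changes of one position. Hence we can color $\Delta_1$ and
  $\Delta_2$ non-constantly so that consecutive triangles differ in at most
  one position. Consecutive triangles then agree in a red and in a blue
  position, and we color the corresponding paths accordingly.

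  After doing this for all $i$, the red vertices and the blue vertices are
  poles for the union of the $S_i'$. As in the proof of
  Lemma~\ref{lem:project}, the $S_i'$ are consecutive and appear in the order
  of the $x_i$. By our choice of colors in the core, each runs from its first
  to its last vertex.
\end{proof}

\subsection{The exponent}

A \emph{pattern} is a frame with a linear order on its marked vertices. It is
thus a special instance. Let $g(n)$ be the minimum value of a pattern with $n$
marked vertices, and define
\[
  \phi_b=\min_{2\le n\le b}\frac{\log g(n)}{\log n},
  \qquad
  \phi=\lim_{b\to\infty}\phi_b .
\]
The sequence $\phi_b$ is non-increasing and at most $1$. The \emph{product} of
patterns $P$ and $P'$ arises by substituting a copy of $P'$ for every marked
vertex of $P$. It is a pattern whose marked vertices are those of the copies,
ordered lexicographically.

\begin{lemma}\label{lem:patterns}\
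  \begin{enumerate}[(a)]
  \item Every pattern with $n$ marked vertices has a minor with at most $4n+3$
    vertices that is a pattern on the same intact marked vertices. Hence
    $g(n)$ can be computed by a finite search.
  \item The value of a product is at most the product of the values.
  \item $g(n)\ge n^{2/5}$, and hence $\phi\ge2/5$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) If there are more than $4n+3$ vertices, some inner vertex $v$ is neither
  marked nor adjacent to a marked vertex. The chords of the cycle formed by
  the neighbors of $v$ do not cross, so some neighbor $w$ is incident to no
  chord. Then $vw$ lies in no separating triangle. Contracting it preserves
  the outer face and the degrees of the marked vertices. Repeat this step. By
  (A2) the value does not increase.

  (b) This follows from Lemma~\ref{lem:project}.

  (c) For $n\ge2$, the graph $P-X$ is a triangulation, so its dual is cubic
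  and 3-connected. Give weight $1$ to the faces of $X$ and weight $0$ to the
  others. Theorem~\ref{thm:lyz} and (A3) give an aligned set of at least
  $n^{0.8}$ marked vertices. Now apply Theorem~\ref{thm:es} and (A1).
\end{proof}

Powers of a pattern are hard not only as a whole but also on every interval.

\begin{lemma}\label{lem:filler}
  For all $b\ge2$ and $a\ge1$ there is a pattern $F$ with $a$ marked vertices
  in which every increasing aligned sequence within $\ell$ consecutive marked
  vertices has length at most $2b\,\ell^{\phi_b}$.
\end{lemma}

\begin{proof}
  Let $H$ be a pattern with $p$ marked vertices, $2\le p\le b$, and value
  $p^{\phi_b}$. Take the least power of $H$ with at least $a$ marked vertices
  and keep the first $a$ marks. If $p^{i-1}<\ell\le p^i$, then $\ell$
  consecutive marked vertices lie in at most two copies of the $i$-th power of
  $H$. By Lemmas~\ref{lem:project} and~\ref{lem:patterns}(b), the sequence has
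  at most $p^{i\phi_b}\le b\,\ell^{\phi_b}$ vertices in each copy.
\end{proof}

\section{Planar Graphs: Lower Bound}

In this section we bound the value of an arbitrary instance $(T,U)$ from below
in terms of small patterns. We write $\mu=|U|$.

\subsection{Basic idea}

The triangulation $T$ need not resemble a product: it may have no separating
triangles, and its marked vertices may have large degree. We therefore look
for a suitable minor. A frame is \emph{$m$-rich} for $(T,U)$ if substituting
buffered triangulations for its marked vertices gives a minor of $T$ in which
every core has $m$ intact vertices of $U$ among its inner vertices. For each
marked vertex $x$ of the frame we fix such a set $U_x$ of exactly $m$
vertices.

The sets $U_x$ may be interleaved arbitrarily in the order of $U$. A
\emph{schedule} is an aligned sequence $x_1,\dots,x_\ell$ of marked vertices
of the frame, together with non-empty sets $V_i\subseteq U_{x_i}$ such that
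all of $V_i$ precedes all of $V_{i+1}$. Given a schedule, we can recurse on
the sets $V_i$ in their cores and combine the results by
Lemma~\ref{lem:merge}. This loses a factor of $4$, so each step must split $U$
into many parts.

Sections~\ref{sub:cells} and~\ref{sub:frame} find a rich frame that retains a
good share of $U$. If the frame is small, the bounds for small patterns give a
good schedule. If it is large, we show that a large part of it can be aligned
at once. Then Theorem~\ref{thm:es} gives a schedule with exponent $1/2$, which
is more than we need.

\subsection{Cells}\label{sub:cells}

We use two \emph{operations} on triangulations: deleting all vertices on one
side of a separating triangle, and contracting an edge that lies in no
separating triangle. Both produce minors, and neither increases distances
between surviving vertices. An operation \emph{avoids} a vertex set if the
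triangle and the deleted vertices, or the contracted edge, are disjoint from
that set.

\begin{lemma}\label{lem:triangles}
  Let $A$ and $D$ be connected vertex sets at distance at least $3q+1$ in a
  triangulation. Operations that avoid $A\cup D$ yield a triangulation with
  $q$ pairwise disjoint triangles, each disjoint from $A\cup D$ and separating
  $A$ from $D$.
\end{lemma}

\begin{proof}
  First let $q=1$. The vertices at distance exactly $2$ from $A$ separate $A$
  from $D$, and none of them is in or adjacent to $A\cup D$. Take a minimal
  separator with this property. It induces a cycle; let $xy$ be one of its
  edges. Every triangle through $xy$ is disjoint from $A\cup D$. If one of
  them separates $A$ from $D$, we are done. Otherwise, while $xy$ lies in a
  separating triangle, delete the side that does not contain $A\cup D$. Then
  contract $xy$. What remains of the cycle is a smaller separator with the
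  same property, so repeating this step eventually gives the triangle.

  For $q>1$, apply the case $q=1$ to $A$ and the set $D'$ of vertices within
  distance $3q-3$ of $D$. Let $A'$ consist of the resulting triangle and the
  side containing $A$. It is disjoint from $D'$, which the operations avoided,
  so its distance from $D$ is at least $3q-2$. Apply induction to $A'$
  and~$D$.
\end{proof}

A \emph{cell} is a pair $(K,K')$ of vertex sets such that $K'\subseteq K$, the
set $K$ has only inner vertices, and $K'$ and $V(T)\setminus K$ are connected
and at distance at least $13$. Cells are \emph{disjoint} if their sets $K$
are.

\begin{lemma}\label{lem:cells}
  Given $r$ disjoint cells, each with $|U\cap K'|\ge m$, there is an $m$-rich
  frame with one marked vertex for each cell. If a vertex $z$ lies in none of
  the sets $K$, then its distance in the frame to the marked vertex of
  $(K,K')$ is at most its distance in $T$ to $K'$.
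\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:triangles} to each cell in turn, with $q=4$,
  $A=V(T)\setminus K$, and $D=K'$. The operations take place inside $K$. They
  preserve the outer face and the defining properties of the other cells. The
  four triangles bound a buffered triangulation whose core contains $K'$
  intact in its interior. Replacing the interior of each outermost triangle by
  a marked vertex gives the frame. For the distance claim, note that a path
  from $z$ to $K'$ must meet this triangle, and that passages through other
  cells can be shortcut.
\end{proof}

The next lemma aligns vertices that are close to a common vertex.

\begin{lemma}\label{lem:radius}
  Let $Z$ be a set of vertices of a triangulation whose distances from a
  vertex $z$ lie between $1$ and $j$. Then $Z$ has an aligned subset of size
  at least $|Z|/8^j$.
\end{lemma}

\begin{proof}
  Keep at least $|Z|/j$ vertices with the same distance $i$, together with
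  their ancestors in a breadth-first search tree rooted at $z$. For
  $q=i,i-1,\dots,1$, proceed as follows. Contract each remaining subtree
  rooted at level $q$ to a single vertex, 4-color the planar graph induced on
  these vertices, and keep the color class whose subtrees have most leaves.
  Discard the other subtrees, and all vertices that no longer have a
  descendant at level $i$. At least $|Z|/(j4^j)\ge|Z|/8^j$ leaves survive.

  The remaining tree is induced. Indeed, the ends of any further edge would
  lie in different subtrees rooted at the smaller of their two levels. Since
  every separator contains a cycle, the complement of the tree is connected.
  Every leaf has degree at least $3$ in the triangulation, so it has a
  neighbor in this complement. Hence the tree without its level-$i$ vertices
  and the complement of the tree are poles for those vertices.
\end{proof}

\subsection{Finding a rich frame}\label{sub:frame}

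Let $o_1,o_2,o_3$ be the outer vertices of $T$. A Schnyder
wood~\cite{schnyder} consists of three trees $\tau_1,\tau_2,\tau_3$, where
$\tau_i$ spans $o_i$ and the inner vertices and is rooted at $o_i$. The three
root paths of an inner vertex $w$ meet only in $w$. They divide the outer
triangle into three closed disks, the \emph{regions} of $w$. Let $Q_i(w)$ be
the region that does not contain $o_i$. We use two standard properties. If an
inner vertex $u$ lies in $Q_i(w)$, then $Q_i(u)\subseteq Q_i(w)$. If $u$ has
an inner parent $u'$ in $\tau_i$, then $u$ lies in the interior of $Q_i(u')$.

Consequently, if an inner vertex is not in the interior of $Q=Q_i(w)$, then
its parent in $\tau_i$ is outside $Q$. So the vertices outside $Q$ form a
connected set that is adjacent to every vertex on the boundary of $Q$.
Contracting this set shows that the following triangulation $Q^+$ is a minor
of $T$: the part of $T$ in $Q$, plus a new vertex $z$ joined to its whole
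boundary. We choose a face at $z$ as the outer face of $Q^+$.

\begin{lemma}\label{lem:decompose}
  There is an absolute constant $0<c\le1$ with the following property. Let
  $k\ge2$ be an integer and let $\mu\ge3k$. Then there is an integer
  $s\ge\log k$ such that, with
  \[
    m=\lceil 2^{-s}\mu\rceil,\qquad
    r_1=\frac{c\,2^s}{s^3},\qquad
    r_2=\frac{c\,2^{0.9995s}}{k\,s^3},
  \]
  one of the following holds.
  \begin{enumerate}[(i)]
  \item $2^s\ge\mu$, and $U$ has an aligned subset of size at least $r_2$.
  \item There is an $m$-rich frame with between $r_1$ and $2^s$ marked
    vertices. There is also an $m$-rich frame with an aligned set of at least
    $r_2$ marked vertices.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We first cut $T$ into light parts. Add $o_1o_2$ and $o_1o_3$ to $\tau_1$ to
  get a spanning tree of $T$. The other edges form a spanning tree of the dual
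  with maximum degree at most $3$; root it at a leaf. Assign each vertex of
  $U$ to an incident face. Since $U$ is independent, a face receives at most
  one. Repeatedly cut off a minimal subtree with at least $\mu/(3k)$ assigned
  vertices. This cuts at most $3k$ edges, and each piece has at most
  $2\mu/(3k)+1\le\mu/k$ assigned vertices.

  Let $W$ consist of the inner ends of the corresponding edges of $T$ and one
  arbitrary inner vertex. The vertices of $W$ have at most $3(6k+1)\le21k$
  regions in total. Let $N$ be the set of vertices on the boundaries of these
  regions. It is connected, and it contains the outer vertices and the
  fundamental cycles of all cut edges. Faces in different pieces are separated
  by one of these cycles. Hence every component of $T-N$ contains at most
  $\mu/k$ vertices of $U$.

  Next we look for a depth at which the parts stop falling apart. Let $d(v)$
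  be the distance from $v$ to $N$. If $d(v)>12t$, let $K_t(v)$ be the
  component containing $v$ of the graph induced by $\{u\mid d(u)>12t\}$, and
  let $m_t(v)=|U\cap K_t(v)|$. Put $\lambda=72000$. For $v\in U$, let $t=t(v)$
  be the least $t\ge0$ such that
  \[
    d(v)\le12(t+1)
    \qquad\text{or}\qquad
    m_{t+1}(v)\ge2^{-\lambda}m_t(v).
  \]
  In the first case call $v$ \emph{shallow} and put
  $s(v)=\lceil\log\mu\rceil$. Otherwise call $v$ \emph{stable} and put
  $s(v)=\lceil\log(\mu/m_{t+1}(v))\rceil$. In both cases $s(v)\ge\log k$. If
  $t\ge1$, minimality gives $1\le m_t(v)\le2^{-\lambda t}\mu$. Hence in both
  cases
  \begin{equation}\label{eq:depth}
    t(v)\le s(v)/\lambda .
  \end{equation}

  For a stable vertex $v$, the pair $(K_t(v),K_{t+1}(v))$ is a cell. The
  complement of $K_t(v)$ is connected through shortest paths to $N$. The
  distance condition holds because the neighbors of $K_t(v)$ outside it have
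  $d\le12t$, whereas $d\ge12t+13$ on $K_{t+1}(v)$.

  Classify the vertices of $U$ by $s$, by $t$, and by being shallow or stable.
  There are at most $4s$ classes for each $s$, and
  $\sum_{s\ge1}4s/(8s^3)<1$. So some class has at least $\mu/(8s^3)$ vertices.
  Fix this class, with its values $s$ and $t$.

  If the class is shallow, call its vertices \emph{items}. There are at least
  $2^s/(16s^3)$ of them. If it is stable, each of its sets $K_{t+1}(v)$
  contains at least $m$ and fewer than $2^{1-s}\mu$ vertices of $U$. So there
  are at least $2^s/(16s^3)$ such sets, and at most $2^\lambda$ of them lie in
  the same $K_t(v)$. Keeping one in each $K_t(v)$ gives at least
  $2^{s-\lambda}/(16s^3)$ and at most $2^s$ disjoint cells, which we call
  \emph{items}. Lemma~\ref{lem:cells} turns them into the first frame of (ii).

  Finally we align many items. Each item has a path of length at most $12t+13$
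  to $N$, which for a cell starts in $K_{t+1}(v)$. Take a shortest such path.
  It ends on the boundary of a region of some $w\in W$. The item and the path
  then lie in one region $Q$ of $w$, and the path ends on the boundary of $Q$.
  Choose a region $Q$ that serves at least a $1/(21k)$ fraction of the items.
  In $Q^+$ these items are within distance $j=12t+14$ of $z$, and cells remain
  cells. In the stable case, apply Lemma~\ref{lem:cells} in $Q^+$. Now apply
  Lemma~\ref{lem:radius} to the shallow items in $Q^+$, or to the marked
  vertices of the frame. By \eqref{eq:depth}, this loses a factor of at most
  \[
    8^j=2^{36t+42}\le2^{42}\,2^{0.0005s}.
  \]
  With $c=2^{-\lambda-42}/(16\cdot21)$ we obtain (i), using (A2), or the
  second frame of (ii).
\end{proof}

\subsection{Finding a schedule}

We give one construction for each of the two frames. In both, we place inside
each $U_x$ an artificial structure that is hard on every interval. A long
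sequence in the resulting object must then spread over many vertices $x$, or
cover long intervals of the sets $U_x$.

\begin{lemma}\label{lem:large}
  An $m$-rich frame with an aligned set of $r$ marked vertices has a schedule
  with $\sum_i(|V_i|/m)^{1/2}\ge\sqrt r/4$.
\end{lemma}

\begin{proof}
  The $j$-th lexicographic power of the permutation $2143$ has length $4^j$,
  and its monotone subsequences have length at most $2^j$. Let
  $\pi_1,\dots,\pi_m$ be an initial segment of a sufficiently high power. If
  $4^{j-1}<\ell\le4^j$, then $\ell$ consecutive terms meet at most two blocks
  of length $4^j$. So their monotone subsequences have length at most
  $2\cdot2^j\le4\sqrt\ell$.

  Let $x_1,\dots,x_r$ be an aligned sequence of marked vertices. Give the
  $p$-th vertex of $U_{x_i}$ the key $(i,\pi_p)$, and compare keys
  lexicographically. List all $rm$ vertices in the order of $U$. By
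  Theorem~\ref{thm:es}, the list has a subsequence of length at least
  $\sqrt{rm}$ with monotone keys. It visits the sets $U_{x_i}$ one after
  another, in a monotone order of $i$. For each visited set, let $V_i$ be the
  interval of $U_{x_i}$ from the first to the last visited vertex. By (A1)
  this gives a schedule, and $\sqrt{rm}\le\sum_i4\sqrt{|V_i|}$.
\end{proof}

\begin{lemma}\label{lem:small}
  Let an $m$-rich frame have $r$ marked vertices. Let $b\ge2$ and $1\le a\le m$
  be integers with $g(ra)\ge8br$. Then there is a schedule with
  \[
    \sum_i(|V_i|/m)^{\phi_b}\ge\frac{g(ra)}{16\,b\,a^{\phi_b}} .
  \]
\end{lemma}

\begin{proof}
  Split each $U_x$ into $a$ consecutive groups, each of size at least
  $\lfloor m/a\rfloor\ge m/(2a)$. Substitute the pattern $F$ of
  Lemma~\ref{lem:filler} for every marked vertex $x$ of the frame. Let the
  $p$-th marked vertex of the copy at $x$ take the place, in the order of $U$,
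  of the first vertex of the $p$-th group of $U_x$. This defines a pattern
  with $ra$ marked vertices. It has an increasing aligned sequence of length
  at least $g(ra)$.

  By Lemma~\ref{lem:project}, the vertices of this sequence in each copy of
  $F$ are cyclically consecutive. So at most one copy contributes both an
  initial and a separate final segment, and we drop the shorter of these. At
  least $g(ra)/2$ vertices remain. They visit copies at an aligned sequence
  $x_1,x_2,\dots$ of marked vertices of the frame, one copy after another.

  Let $p_i$ and $q_i$ be the indices of the first and last vertex used at
  $x_i$. Let $V_i$ be the union of the groups $p_i,\dots,q_i-1$ of $U_{x_i}$.
  After omitting empty sets, this is a schedule, and
  $|V_i|/m\ge(q_i-p_i)/(2a)$. By Lemmas~\ref{lem:project}
  and~\ref{lem:filler},
  \[
    \frac{g(ra)}2\le\sum_i2b\,(q_i-p_i+1)^{\phi_b}
    \le2br+2b\sum_i(q_i-p_i)^{\phi_b}.
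  \]
  Since $2br\le g(ra)/4$, the last sum is at least $g(ra)/(8b)$. Dividing by
  $(2a)^{\phi_b}\le2a^{\phi_b}$ gives the claim.
\end{proof}

\subsection{The recursion}

We can now transfer bounds from small patterns to all instances.

\begin{theorem}\label{thm:lower}
  There is an absolute constant $C$ with the following property. For an
  integer $b\ge2$ and $0<\eps\le1$, put
  \[
    k=\big\lceil(b/\eps)^{C/\eps}\big\rceil,\qquad
    n_0=k^{5000},\qquad
    \psi=\min\{5\phi_{n_0}-4\phi_b-\eps,\ 0.499\}.
  \]
  If $\psi>0$, then every instance with $\mu\ge1$ marked vertices has value at
  least $(\mu/n_0)^\psi$.
\end{theorem}

\begin{proof}
  Write $\beta=\phi_b$ and $\gamma=\phi_{n_0}$. Then
  $2/5\le\gamma\le\beta\le1$ and $\psi\le\beta$. Every $s\ge\log k$ satisfies
  $\eps s\ge C\log(b/\eps)\ge C$. So we can choose $C$ such that, for all
  these $s$,
  \begin{equation}\label{eq:constants}
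    c\,2^{0.0005s}\ge256s^3,\qquad
    2^{0.6s}\ge8b,\qquad
    c\,2^{\eps s}\ge64\,b\,s^3 .
  \end{equation}

  We use induction on $\mu$. For $\mu\le n_0$ a single vertex suffices. Let
  $\mu>n_0$ and apply Lemma~\ref{lem:decompose}. It is enough to find an
  $m$-rich frame and a schedule with
  \begin{equation}\label{eq:goal}
    \sum_i(|V_i|/m)^\psi\ge4\cdot2^{\psi s}.
  \end{equation}
  Indeed, since $2^sm\ge\mu$, this implies $\sum_i|V_i|^\psi\ge4\mu^\psi$.
  Each core, with $V_i$ as its marked set, is an instance, and
  $|V_i|\le m<\mu$. By induction, Lemma~\ref{lem:merge}, and (A2), the value
  of $(T,U)$ is then at least
  $\frac14\sum_i(|V_i|/n_0)^\psi\ge(\mu/n_0)^\psi$.

  \smallskip\noindent
  \emph{Case 1:} $s>1000\log k$.

  Then $k\le2^{0.001s}$, so \eqref{eq:constants} gives
  $r_2\ge256\cdot2^{0.998s}$. If outcome (i) holds, Theorem~\ref{thm:es}
  directly gives an increasing aligned sequence of length at least
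  $\sqrt{r_2}\ge2^{0.499s}\ge\mu^\psi$. If outcome (ii) holds, apply
  Lemma~\ref{lem:large} to the second frame. Since $|V_i|\le m$ and
  $\psi\le0.499$,
  \[
    \sum_i(|V_i|/m)^\psi\ge\sum_i(|V_i|/m)^{1/2}
    \ge\sqrt{r_2}/4\ge4\cdot2^{\psi s}.
  \]

  \smallskip\noindent
  \emph{Case 2:} $s\le1000\log k$.

  Then $2^{5s}\le n_0<\mu$, so outcome (ii) holds. Let $r$ be the number of
  marked vertices of the first frame, and put $a=2^{4s}$. We have $a\le m$ and
  $2\le ra\le n_0$. Therefore
  \[
    g(ra)\ge(ra)^\gamma\ge2^{1.6s}\ge8b\,2^s\ge8br .
  \]
  Lemma~\ref{lem:small} and $r\ge c\,2^s/s^3$ give a schedule with
  \[
    \sum_i(|V_i|/m)^\psi\ge\sum_i(|V_i|/m)^\beta
    \ge\frac{r^\gamma a^{\gamma-\beta}}{16b}
    \ge\frac{c\,2^{(5\gamma-4\beta)s}}{16\,b\,s^3}
    \ge4\cdot2^{\psi s}.
  \]
  The last step uses \eqref{eq:constants}. This proves \eqref{eq:goal}.
\end{proof}

Now let $\delta$ be a drawing of a planar graph $G$ with $n\ge4$ vertices.
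After a rotation, all $x$-coordinates are distinct. Add edges to make $G$ a
triangulation, mark an independent set of at least $n/4$ vertices, and order
it by $x$-coordinate. Lemma~\ref{lem:geometry}(a) and Theorem~\ref{thm:lower}
give
\begin{equation}\label{eq:lower}
  \fix(G,\delta)\ge\Big(\frac{n}{4n_0}\Big)^{\psi}.
\end{equation}

\section{Planar Graphs: Upper Bound}

For the upper bound we iterate one pattern. Some care is needed because
unmarked vertices can be fixed too.

\begin{theorem}\label{thm:upper}
  For all $b\ge2$ and $n\ge1$ there is an $n$-vertex planar graph $G$ with
  maximum degree and treewidth $O(b)$ such that $\fix(G)=O(b^2n^{\phi_b})$.
  The implied constants are absolute.
\end{theorem}

\begin{proof}
  Take a pattern with $p$ marked vertices, $2\le p\le b$, and value
  $v=p^{\phi_b}$. By Lemma~\ref{lem:patterns} we have $v\ge2$, and we may
  assume that the pattern has at most $4b+3$ vertices. Insert it into the face
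  of an octahedron opposite the outer face. By Lemma~\ref{lem:project} the
  value does not increase. The resulting pattern $H$ has at most $6b$ inner
  vertices, and no marked vertex is adjacent to an outer one. We may assume
  that $n\ge|V(H)|$, since otherwise an edgeless graph will do.

  Start with $H$. As long as the number of vertices stays at most $n$,
  substitute a copy of $H$ for a marked vertex of the earliest generation. Add
  $O(b)$ isolated vertices to get exactly $n$ vertices. The resulting graph
  $G$ has treewidth $O(b)$. Each vertex gets edges from at most two
  generations, so the maximum degree is $O(b)$. If there are $j$ generations
  of copies, then $p^{j-1}\le n$.

  Draw all vertices on a line. Do this so that, in every copy of $H$, the
  vertices that replace any one marked vertex are consecutive, and these
  groups appear in the order of $H$. Consider a copy with its descendants,
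  spanning at most $i$ generations. Let $L_i$ be the maximum length of a
  left-to-right aligned sequence of inner vertices in such a triangulation,
  and put $L_0=1$. At most $6b$ vertices of the sequence belong to the copy
  itself. By Lemma~\ref{lem:project}, the others lie in at most $v$ groups.
  Hence $L_i\le6b+vL_{i-1}$, and so
  \[
    L_j\le(6b+1)\,v^j\le(6b+1)\,b\,n^{\phi_b}.
  \]
  By Lemma~\ref{lem:geometry}(b), all but $O(b)$ of the fixed vertices of any
  untangling form such a sequence.
\end{proof}

\section{Computing the Exponent and the Fixed Vertices}

An infimum of computable numbers need not be computable, since one may never
know how close one is to it. Here Theorem~\ref{thm:lower} supplies this
information when it is applied to patterns themselves.

\begin{theorem}\label{thm:main}
  The number $\phi$ is computable and satisfies $2/5\le\phi\le0.4948$. There
  is a constant $c'>0$ such that
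  \[
    \Big|\frac{\log f(n)}{\log n}-\phi\Big|
    =O\big(2^{-c'\sqrt{\log\log n}}\big).
  \]
\end{theorem}

\begin{proof}
  Let $e(b)=\phi_b-\phi$, which is non-increasing and tends to $0$. For large
  $n$ choose $b=\lfloor2^{\sqrt{\log n}}\rfloor$ and $\eps=(\log n)^{-1/4}$.
  Then $\log n_0=O((\log n)^{3/4})$ and
  $5\phi_{n_0}-4\phi_b\ge\phi-4e(b)$. So \eqref{eq:lower} and
  Theorem~\ref{thm:upper} give
  \begin{equation}\label{eq:both}
    \min\{\phi,0.499\}-4e(b)-O(\eps)
    \le\frac{\log f(n)}{\log n}
    \le\phi+e(b)+O(\eps).
  \end{equation}
  Comparing the left side with \eqref{eq:ctu} shows that $\phi\le0.4948$. The
  bound $\phi\ge2/5$ is Lemma~\ref{lem:patterns}(c).

  It remains to bound $e$. Let $b$ and $\eps$ now be arbitrary. If $\psi>0$,
  then Lemma~\ref{lem:patterns}(b) and Theorem~\ref{thm:lower} give
  \[
    g(n)^j\ge g(n^j)\ge(n^j/n_0)^\psi
  \]
  for all $n$ and $j$. Letting $j\to\infty$ yields $\phi\ge\psi$, which is
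  also true if $\psi\le0$. Since $\phi<0.499$, we conclude that
  $\phi\ge5\phi_{n_0}-4\phi_b-\eps$, that is,
  \[
    e(n_0)\le\tfrac45\,e(b)+\tfrac15\,\eps .
  \]

  Put $b_0=2$, and let $b_{t+1}$ be the value of $n_0$ for $b=b_t$ and
  $\eps=0.9^t/2$. By induction, $0\le\phi_{b_t}-\phi\le0.9^t$. Each
  $\phi_{b_t}$ can be computed by Lemma~\ref{lem:patterns}(a), so $\phi$ is
  computable. Moreover
  \[
    \log b_{t+1}=O\big(0.9^{-t}(\log b_t+t)\big),
  \]
  which gives $\log\log b_t=O(t^2)$. Hence
  $e(b)\le2^{-\Omega(\sqrt{\log\log b})}$ for large $b$. Substituting this
  into \eqref{eq:both} completes the proof.
\end{proof}

The lower bound is constructive, and the construction does not need to know
$\phi$.

\begin{theorem}\label{thm:algorithm}
  There is a polynomial-time algorithm that, given a drawing of an $n$-vertex
  planar graph, outputs $n^{\phi-o(1)}$ vertices that are all fixed in some
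  untangling.
\end{theorem}

\begin{proof}
  Choose the largest $b$ such that $n_0\le\log n$ for $\eps=1/b$. If there is
  none, output one vertex. As $n$ grows, so does $b$, and $\psi\to\phi$. By
  \eqref{eq:lower} it suffices to run the recursion of
  Theorem~\ref{thm:lower} in polynomial time. Note that its choices do not
  depend on $\psi$.

  The pattern $H$ of Lemma~\ref{lem:filler} is found by exhaustive search in
  time $2^{O(b\log b)}$, which is polynomial in $n$. In
  Lemma~\ref{lem:small} we need a longest increasing aligned sequence in a
  pattern with at most $n_0$ marked vertices. Shrink this pattern to at most
  $4n_0+3$ vertices by Lemma~\ref{lem:patterns}(a), and try all
  $3^{O(n_0)}=n^{O(1)}$ pairs of poles. All other steps take polynomial time.
  They consist of computing Schnyder woods, distances, contractions, disjoint
  paths, monotone subsequences, and 4-colorings~\cite{rsst}.

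  Each recursive call works on a minor of $T$. The calls made by one step have
  disjoint marked sets, each of size at most $\lceil\mu/2\rceil$. So there are
  $O(n\log n)$ calls in total.
\end{proof}

The algorithm outputs the fixed vertices together with poles that certify
them. Positions for the other vertices are provided by
Theorem~\ref{thm:free}; we do not analyze the cost of computing them.

\section{Conclusions}

We have shown that the worst case of untangling planar graphs is governed by a
single computable exponent $\phi$. Self-similar graphs of bounded degree
approach it from above, and a polynomial-time algorithm attains it from below.
Consequently, any bound $g(n)\ge n^\alpha$ for patterns gives
$f(n)\ge n^{\alpha-o(1)}$ for all planar graphs. Likewise, a single pattern
with $n$ marked vertices and value $v$ proves $\phi\le\log v/\log n$.

The numerical value of $\phi$ remains open. Both ends of the range
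$[2/5,\,0.4948]$ come from results on long cycles in cubic graphs, and it is
natural to ask whether $\phi$ is a function of the shortness exponent of cubic
polyhedral graphs. We also do not know whether $f(n)=\Theta(n^\phi)$, or
whether the infimum that defines $\phi$ is attained by a finite pattern.

\end{document}
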